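\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\begin{document}

\title{Exact threshold solution of the heteronuclear Efimov scenario with two finite scattering lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the zero-range problem of two bosons $B$ and a third particle $X$ at the three-body threshold, for any mass ratio, with a positive intraspecies scattering length $a_{BB}$ and a finite negative interspecies scattering length $a_{BX}$. No adiabatic or semiclassical approximation is made. The Efimov resonances are the zeros of an explicit Fredholm determinant, and we obtain them in closed form through first order in $a_{BB}/a_{BX}$. This yields their positions and widths, the period-dependent scaling factor and, at leading order, the branching between shallow and deep dimers. The three-body parameter follows $a_{BB}$ for all short-range boundary conditions if and only if $\cosh 2\pi s_*>e^{2\pi s_0}$, where $s_0$ and $s_*$ are the Efimov exponents for two and three resonant pairs. It then lies in a sharp window, $\pm7\%$ for Rb-Rb-K. For Cs-Cs-Li the criterion fails, and $a_{BB}$ takes control only if the inelasticity parameter exceeds $1.0$.
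\end{abstract}

\maketitle

Few quantum problems are as universal as that of three particles with resonant short-range forces~\cite{Braaten,Naidon}. Its central feature is the Efimov scenario~\cite{Efimov}, a ladder of trimers whose sizes grow by a fixed scaling factor $\lambda$ from one rung to the next. In an ultracold gas each rung appears as a resonance in three-body recombination, at the scattering length for which the trimer meets the threshold of three free atoms. Consecutive resonances have been resolved in cesium~\cite{Huang} and in Li-Cs mixtures~\cite{Pires,Tung}, where the mass imbalance makes $\lambda$ small.

Scaling fixes only the ratios of the resonance positions. Their overall scale, the three-body parameter (3BP), is usually inherited from the van der Waals (vdW) interaction at short distances. A system $BBX$ with $a_{BB}>0$ offers another possibility. The $BB+X$ channel splits its adiabatic hyperspherical potentials into two branches, and the upper one has a repulsive wall at a hyperradius of order $a_{BB}$~\cite{DIncao,Wang}. Ulmanis \emph{et al.}~\cite{Ulmanis} observed two Cs-Cs-Li resonances in this regime, reported a scaling factor of 4.0(3) instead of 4.9, and proposed that the wall makes the 3BP of any such system a function of $a_{BB}$ alone (see also Ref.~\cite{Hafner}). Giannakeas and Greene~\cite{GG,GG2} then showed, with two-channel numerics and a semiclassical formula, that nonadiabatic transitions spoil this picture at large mass ratio. Their transition probability is computed numerically, and their asymptotic formula has two fitted phases. The effective field theory of Ref.~\cite{Acharya} treats $a_{BB}$ perturbatively, so it lacks the $BB$ dimer and needs a second three-body input. Exact zero-energy solutions are known for problems with a single finite two-body length~\cite{Macek,Gogolin,Mora,Helfrich,Endo}.

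In this Letter we solve the threshold problem with both scattering lengths finite and all hyperspherical channels included. We extend the difference-equation method of Refs.~\cite{Macek,Gogolin,Mora,Endo} to two coupled channels and obtain a convergent representation for any ratio $a_{BB}/a_{BX}$. Its first two orders combine into one resonance condition with no fitted constants. This condition gives a necessary and sufficient criterion for the proposal of Ref.~\cite{Ulmanis}, and the best possible bound on its accuracy where it holds. Derivations are given in the Supplemental Material.

Let us first define the model. We set $\hbar=1$ and scale the momentum $p$ of a spectator so that its kinetic energy relative to the remaining pair is $p^2$. The masses enter through $\sin\phi=m_B/(m_B+m_X)$ and $\gamma=\pi/4-\phi/2$. With the reduced masses $\mu_{BX}$ and $\mu_{BB}$, the interactions enter through
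\begin{equation*}
z_1=\frac{-1}{\sqrt{2\mu_{BX}}\,a_{BX}},\quad
z_2=\frac{-1}{\sqrt{2\mu_{BB}}\,a_{BB}}-i0=\kappa e^{-i\pi}.
\end{equation*}
Here $\kappa^2$ is the binding energy of the $BB$ dimer, and $-i0$ selects outgoing $BB+X$ waves. At zero energy and angular momentum the Skorniakov--Ter-Martirosian equations~\cite{STM,Braaten} are
\begin{align}
(1+z_1/p)\,u_1&=K_\phi u_1+\sqrt2K_\gamma u_2,\nonumber\\
(1+z_2/p)\,u_2&=\sqrt2K_\gamma u_1,\label{stm}
\end{align}
where $u_1/p^2$ and $u_2/p^2$ are the spectator amplitudes for a $BX$ and a $BB$ pair, and
\begin{equation*}
K_\alpha u=\int_0^\infty\!\frac{dp'\,u(p')}{\pi p'\sin2\alpha}\ln\frac{p^2+p'^2+2pp'\sin\alpha}{p^2+p'^2-2pp'\sin\alpha}.
\end{equation*}
On a power $p^\nu$ with $|\re\nu|<1$, $K_\alpha$ acts as the factor
\begin{equation*}
k_\alpha(\nu)=\frac{2\sin\alpha\nu}{\nu\sin2\alpha\,\cos(\pi\nu/2)}.
\end{equation*}
We abbreviate
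\begin{equation*}
A=1-k_\phi,\quad b=\sqrt2k_\gamma,\quad w=b/A,\quad L=1-b^2/A.
\end{equation*}
The Efimov exponents for two and three resonant pairs solve $A(is_0)=0$ and $L(is_*)=0$, and $s_*>s_0$. Short-range physics is described by the usual condition
\begin{equation}
u_j\propto\sin[s_*\ln(2p/\kappa_*)-i\eta],\qquad p\to\infty.\label{bc}
\end{equation}
The inelasticity parameter $\eta\ge0$ accounts for deep dimers, and $\kappa_*^2$ is a trimer binding energy when both scattering lengths are infinite and $\eta=0$.

An Efimov resonance is a pole of the threshold amplitudes in the complex variable
\begin{equation}
\xi=\frac{z_1}{\kappa}=-\frac{a_{BB}}{2a_{BX}\sin\gamma},\qquad|\arg\xi|<\pi .
\end{equation}
At a pole, Eqs.~(\ref{stm}) and (\ref{bc}) have a solution without an incoming wave, $u_j=O(p^2)$ for $p\to0$. The modulus of $\xi$ gives the position of the resonance and its argument gives the width.

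A Mellin transform turns Eqs.~(\ref{stm}) into two coupled difference equations. The part that depends on $z_1$ alone and the part that depends on $z_2$ alone can each be removed exactly. What remains is a pair of integral equations, Eqs.~(\ref{fred}), with an explicit and exponentially decaying kernel. The resonances are the zeros of its Fredholm determinant, whose series converges for every $\xi$. For small $\xi$ the equations can be solved by residues. Our main result is the resulting resonance condition
\begin{equation}
\xi^{2is}e^{-2i(\Phi-\theta\xi)}=\R+O(|\xi|^{2-\delta}),\quad
\R=\frac{Q+P\zeta}{1+Q'\zeta},\label{main}
\end{equation}
valid for any $\delta>0$ as $\xi\to0$ in any closed sector within $|\arg\xi|<\pi$. Short-range physics appears only in
\begin{equation}
\zeta=e^{-2\eta}\,(\kappa_*/2\kappa)^{2is_*}\,e^{2i(\Phi_*+\theta_*\xi)}.\label{zeta}
\end{equation}
The real constants $\Phi,\Phi_*,\theta,\theta_*$ depend only on the mass ratio. They are given by gamma functions and one-dimensional integrals of elementary functions in Eqs.~(\ref{phases}) and (\ref{thetas}). The coefficients of $\R$ are elementary:
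\begin{gather}
P=e^{-2\pi(s_*-s)},\quad Q=qe^{2\pi s},\quad Q'=qe^{-2\pi s_*},\nonumber\\
q=\frac{\sinh\pi(s_*-s)}{\sinh\pi(s_*+s)},\label{PQ}
\end{gather}
and they obey $P+Q=1+Q'$. They contain the shifted exponent
\begin{equation}
s=s_0-s_1\xi,\qquad s_1=-2\rho\,\re w(1+is_0),\label{s1}
\end{equation}
where $\rho=b(is_0)/[dA(i\tau)/d\tau]_{\tau=s_0}$. We show below that $s_1>0$ for every mass ratio.

The quantity $\R$ is the amplitude for reflection from hyperradii of order $a_{BB}$ and below. The term $Q$ describes the wall, and $P\zeta$ describes a round trip to short distances. For $s\gtrsim1$ one has $Q\simeq1-P$ and $Q'\simeq0$. This is the Landau-Zener form of Ref.~\cite{GG}, with the diabatic probability now identified as $P=e^{-2\pi(s_*-s)}$. For Cs-Cs-Li, $P=0.880$ at $\xi=0$ and $P=0.872$ at $|a_{BX}|/a_{BB}=123.4$, where Ref.~\cite{GG} found 0.87 numerically. Since $s_1>0$, a finite $a_{BX}$ initially makes the passage more adiabatic for any masses.

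We now turn to the 3BP, defined by the highly excited resonances, and set $\xi=0$ in $s$ and $\zeta$. The loss rate then has the line shape of Ref.~\cite{Helfrich}, proportional to $a_{BX}^4\sinh2\eta_{\rm eff}/\{\sin^2[s_0\ln(a_{BX}/a_-)]+\sinh^2\eta_{\rm eff}\}$, with
\begin{align}
a_-^{(n)}&=-\frac{a_{BB}}{2\sin\gamma}\exp\frac{n\pi-\Phi-\frac12\arg\R}{s_0},\nonumber\\
\eta_{\rm eff}&=-\tfrac12\ln|\R|.\label{aminus}
\end{align}
When $\kappa_*a_{BB}$ grows by a factor $e^{\pi/s_*}$, $\zeta$ travels once around a circle of radius $e^{-2\eta}$. The denominator of $\R$ has no zero inside this circle because $Q'<1$. Hence $\R$ encircles the origin once if $Pe^{-2\eta}>Q$, and not at all if $Pe^{-2\eta}<Q$. Up to bounded log-periodic factors,
\begin{equation}
|a_-^{(n)}|\propto
\begin{cases}
a_{BB},&\eta>\eta_c,\\
a_{BB}\,(\kappa_*a_{BB})^{-s_*/s_0},&\eta<\eta_c,
\end{cases}\label{lock}
\end{equation}
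with $\eta_c=\frac12\ln(P/Q)$. In the first case the 3BP is locked to $a_{BB}$. In the second it follows short-range physics, and for $s_*\simeq s_0$ it has almost no net dependence on $a_{BB}$. The rearrangement of resonances seen in Ref.~\cite{GG} is thus a jump of a winding number. On the boundary, at $\zeta=-Q/P$, the two reflections cancel and the resonances disappear from the leading-order line shape.

The 3BP is locked for all $\eta\ge0$ precisely when $Q>P$, that is, when
\begin{equation}
\cosh2\pi s_*>e^{2\pi s_0}.\label{crit}
\end{equation}
The two sides are equal at $m_B/m_X\approx8.6$. If Eq.~(\ref{crit}) holds, $\R$ maps $|\zeta|\le1$ onto the disk whose diameter is the real interval from $(Q-P)/(1-Q')>0$ to 1. The tangents from the origin to this disk give $|\sin\arg\R|\le(1-Q)/(1-P)$. Whatever the values of $\kappa_*$ and $\eta$, the quantity $\ln|a_-^{(n)}|$ therefore differs from its universal value, Eq.~(\ref{aminus}) with $\arg\R=0$, by at most
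\begin{equation}
\Delta=\frac1{2s_0}\arcsin\frac{\sinh2\pi s_0}{\cosh2\pi s_*-\cosh2\pi s_0}.\label{window}
\end{equation}
The bound is attained at $\eta=0$. It is $0.030$ for equal masses and $0.072$ for Rb-Rb-K (Table~\ref{tab}). At finite $\eta$ the 3BP is never a function of $a_{BB}$ alone, but for such systems it is so to a few percent. For Cs-Cs-Li, locking requires $\eta>1.0$, which means a loss probability $1-e^{-4\eta}$ above $98\%$ at short range.

\begin{table}
\caption{Efimov exponents, diabatic probability $P$ at $\xi=0$, window $\Delta$, critical inelasticity $\eta_c$ and coefficient $\bar\sigma$, from the elementary formulas in the text. Rb stands for $^{87}$Rb. The last column is the numerical result of Ref.~\cite{Acharya}, which uses integer mass numbers.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$BBX$&$s_0$&$s_*$&$P$&$\Delta$&$\eta_c$&$\bar\sigma$&$\bar\sigma$~\cite{Acharya}\\\hline
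Rb-Rb-$^{40}$K&0.653&1.043&0.086&0.072&$<0$&12.1&12.1\\
Rb-Rb-$^{7}$Li&1.521&1.585&0.669&--&0.35&0.503&0.502\\
Cs-Cs-$^{6}$Li&1.983&2.003&0.880&--&1.00&0.142&0.141
\end{tabular}
\end{ruledtabular}
\end{table}

The same amplitude determines the products of recombination. For $\xi\to0$ and $\psi=\frac12\arg\zeta$, the rates into the shallow $BB$ dimer and into deep dimers have the ratio
\begin{equation}
\frac{L_3^{\rm shallow}}{L_3^{\rm deep}}=\frac{2(1-P)}{P+Q}\,\frac{\sin^2\psi+\sinh^2\eta}{\sinh2\eta}.\label{branch}
\end{equation}
This fixes the positions, $\sin\psi=0$, and the depth of the St\"uckelberg minima predicted in Refs.~\cite{DIncao,GG}.

The first-order terms of Eq.~(\ref{main}) give the dependence of the scaling factor on the Efimov period. Let $\xi_n$ be the leading-order roots. They satisfy $\xi_{n+1}=\xi_n/\lambda$ with $\lambda=e^{\pi/s_0}$, and $\arg\xi_n=\eta_{\rm eff}/s_0$, which we take to be less than $\pi$. Linearizing Eq.~(\ref{main}) shifts $\ln\xi_n$ by $\xi_n(s_1\ln\xi_n-\beta)/s_0$, where
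\begin{equation*}
\beta=\theta-\theta_*\,\zeta\partial_\zeta\ln\R-\tfrac{i}{2}s_1\partial_s\ln\R
\end{equation*}
is evaluated at $\xi=0$. Up to $O(|\xi_n|^{2-\delta})$, the ratio $\lambda_n=|a_-^{(n+1)}/a_-^{(n)}|$ is therefore
\begin{equation}
\frac{\lambda_n}{\lambda}=1+\re\frac{\xi_n}{s_0}\Big[\Big(1-\frac1\lambda\Big)(s_1\ln\xi_n-\beta)+\frac{\pi s_1}{\lambda s_0}\Big].\label{lambda}
\end{equation}
The leading correction is the logarithm, and its coefficient $s_1$ depends only on the masses. Since $s_1>0$, the $\lambda_n$ approach $\lambda$ from below for every mass ratio, provided $\eta_{\rm eff}<\pi s_0/2$.

This logarithm permits an independent check. Effective field theory finds a running 3BP~\cite{Ji,Acharya}, which adds a term $-n\bar\sigma a_{BB}$ to $a_-^{(n)}$. The coefficient $\bar\sigma$ was determined numerically in Ref.~\cite{Acharya}. Our shift of $\ln\xi_n$ gives
\begin{equation}
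\bar\sigma=\frac{\pi s_1}{2s_0^2\sin\gamma},
\end{equation}
which agrees with those values over two orders of magnitude (Table~\ref{tab}). The $n$-independent term, which requires a second three-body input in that theory, is fixed here by $\beta$.

These results concern the zero-range model, which applies when both scattering lengths far exceed the vdW length. In Ref.~\cite{Ulmanis}, $a_{BB}$ is only about twice that length. The deviation of the scaling factor found there has the sign predicted above, but we do not claim to explain its size or the missing ground-state resonance. The Li-Cs line shapes have been modeled with nearly complete short-range loss~\cite{Hafner}, so this mixture could lie on either side of $\eta_c$. A direct test is to follow an excited resonance while a large $a_{BB}$ is varied. Averaged over one period, $d\ln|a_-|/d\ln a_{BB}$ equals either $1$ or $1-s_*/s_0$, which is $-0.01$ for Cs-Cs-Li.

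In conclusion, we have solved the heteronuclear threshold problem with two finite scattering lengths and an open dimer channel. The positions, widths and scaling factors of the excited resonances follow from one condition, Eq.~(\ref{main}), in which the nonadiabatic transition is expressed through two Efimov exponents. A positive intraspecies scattering length controls the 3BP when Eq.~(\ref{crit}) holds, with the accuracy of Eq.~(\ref{window}). Otherwise it does so only if short-range losses exceed the threshold $\eta_c$.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

\subsection*{Factorization}

We first locate the zeros of $A$ and $AL=A-b^2$. They are the hyperangular exponents for two and three resonant pairs. The hyperangular problem with contact conditions is self-adjoint, so the zeros have real $\nu^2$~\cite{Efimov,Nielsen,Werner}. On the imaginary axis $k_\alpha(i\tau)$ is positive and even. For $\tau>0$ it decreases strictly to zero, because
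\begin{equation*}
\frac{d\ln k_\alpha(i\tau)}{d\tau}=\alpha\coth\alpha\tau-\frac1\tau-\frac\pi2\tanh\frac{\pi\tau}2<0 .
\end{equation*}
This follows from $\coth t-1/t<\tanh t$ and $\alpha<\pi/2$. Since $k_\phi(0)=2\phi/\sin2\phi>1$, each of $A$ and $AL$ has exactly one pair of simple imaginary zeros, $\pm is_0$ and $\pm is_*$, with $s_*>s_0$ and $\rho>0$. On the real axis $k_\phi\ge k_\phi(0)$ for $|\nu|<1$, since it is the Mellin transform of a positive symmetric kernel, and $k_\phi<0$ for $1<|\nu|\le2$. Hence $A$ has no other zeros for $|\re\nu|<2$, and $AL$ has none for $|\re\nu|<1$.

The poles of $b$ and $A$ at $\nu=\pm1$ cancel in $w$. The only singularities of $w$ for $|\re\nu|<2$ are thus simple poles at $\nu_\sigma=i\sigma s_0$, $\sigma=\pm1$, with residues $r_\sigma=i\sigma\rho$. On vertical lines $w$ decays faster than $e^{-\pi|\im\nu|/4}$.

The functions
\begin{equation*}
\tilde A=A\,\frac{\nu^2-1}{\nu^2+s_0^2},\qquad\tilde L=L\,\frac{\nu^2+s_0^2}{\nu^2+s_*^2}
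\end{equation*}
are even, analytic and nonzero for $|\re\nu|<1$. On the imaginary axis they are positive and equal to $1+O(|\nu|^{-2})$. For $F=\tilde A,\tilde L$ define
\begin{equation*}
H_F(\nu)=\exp\Big[-\frac12\int_{-\infty}^\infty d\tau\,\ln F(i\tau)\cot\pi(\nu-i\tau)\Big],\qquad0<\re\nu<1 .
\end{equation*}
The Plemelj formula gives $H_F(\nu+1)=F(\nu)H_F(\nu)$ on the imaginary axis, and this relation continues $H_F$ beyond the strip. Then
\begin{equation}
G_1(\nu)=\frac{\Gamma(\nu+is_0)\Gamma(\nu-is_0)}{\Gamma(\nu+1)\Gamma(\nu-1)}H_{\tilde A}(\nu),\qquad
G_2(\nu)=\frac{\Gamma(\nu+is_*)\Gamma(\nu-is_*)}{\Gamma(\nu+is_0)\Gamma(\nu-is_0)}H_{\tilde L}(\nu)
\end{equation}
satisfy $G_1(\nu+1)=A(\nu)G_1(\nu)$ and $G_2(\nu+1)=L(\nu)G_2(\nu)$. Both are real on the real axis and tend to nonzero constants as $\im\nu\to\pm\infty$. For $0<\re\nu<2$ they are analytic and nonzero, except for a simple zero of $G_1$ at $\nu=1$. The phases in the main text are $\Phi=\Phi(s_0)$ and $\Phi_*$, where
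\begin{equation}
\Phi(\tau)=\arg\frac{G_1(1+i\tau)}{G_2(1+i\tau)}-\frac\pi2,\qquad\Phi_*=\arg G_2(1+is_*).\label{phases}
\end{equation}

\subsection*{Exact integral equations}

The transforms $U_j(\nu)=\int_0^\infty dp\,p^{-\nu-1}u_j(p)$ are analytic for $0<\re\nu<2$ and bounded on vertical lines. Because $u_2$ has its pole at $p=\kappa+i0$, $U_2\to0$ as $\im\nu\to+\infty$. For $0<\re\nu<1$, Eqs.~(\ref{stm}) become
\begin{equation*}
A\,U_1(\nu)+z_1U_1(\nu+1)=b\,U_2(\nu),\qquad U_2(\nu)+z_2U_2(\nu+1)=b\,U_1(\nu).
\end{equation*}
Eliminating $U_1(\nu)$ from the second equation gives $L\,U_2(\nu)+z_2U_2(\nu+1)=-z_1w\,U_1(\nu+1)$. We write $\varepsilon=z_1/z_2=e^{i\pi}\xi$ and
\begin{equation*}
U_1(\nu)=z_1^{-\nu}G_1(\nu)\,x(\nu-1),\qquad U_2(\nu)=z_2^{-\nu}G_2(\nu)\,y(\nu),\qquad
g(\nu)=\varepsilon^{-\nu}\frac{G_1(1+\nu)}{G_2(1+\nu)} .
\end{equation*}
For $|\re\nu|<1$, $g$ is analytic and its only zero is a simple one at $\nu=0$. It obeys $g(\nu-1)=\varepsilon g(\nu)L(\nu)/A(\nu)$. The equations become
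\begin{equation}
x(\nu-1)+x(\nu)=\varepsilon\,\frac{w(\nu)y(\nu)}{g(\nu-1)},\qquad
y(\nu)+y(\nu+1)=-w(\nu)g(\nu)x(\nu).\label{diff}
\end{equation}
Here $y$ is analytic for $0<\re\nu<2$. The function $x$ is analytic for $|\re\nu|<1$, apart from a simple pole at $\nu=0$ whose residue we call $x_0$.

Let $C(\nu)=\pi/\sin\pi\nu$, and let $\int_c$ denote the integral upward along the line with real part $c$, divided by $2\pi i$. Suppose $f$ has simple poles $\nu_k$ with residues $f_k$ inside the strip $c<\re\nu<c+1$, and $fC\to0$ at infinity. Cauchy's theorem for $f(\nu')C(\nu'-\nu)$ then gives, in that strip,
\begin{equation}
f(\nu)=\sum_kf_k\,C(\nu-\nu_k)+\int_cd\nu'\,C(\nu-\nu')[f(\nu')+f(\nu'+1)].\label{cauchy}
\end{equation}
The decay condition holds for $x$ because $|\arg z_1|<\pi$, and for $y$ because of the outgoing-wave condition. Therefore
\begin{equation}
x(\nu)=x_0C(\nu)+\varepsilon\int_{-1/2}\!d\nu'\,C(\nu-\nu')\frac{w(\nu'+1)y(\nu'+1)}{g(\nu')},\qquad
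y(\nu)=-\int_{1/4}\!d\nu'\,C(\nu-\nu')\,w(\nu')g(\nu')x(\nu'),\label{fred}
\end{equation}
for $|\re\nu|<\frac12$ and $\frac14<\re\nu<\frac54$, respectively. Conversely, a solution of Eqs.~(\ref{fred}) extends through Eqs.~(\ref{diff}) to functions with the stated properties, so the steps can be reversed.

At large $p$, $u_2\to B_+p^{is_*}+B_-p^{-is_*}$, where $B_\pm$ are the residues of $U_2$ at $\pm is_*$. Since $G_2(\nu)=G_2(1+\nu)/L(\nu)$ and $L'$ is odd, we have, up to a common factor,
\begin{equation}
B_\pm=\pm z_2^{\mp is_*}e^{\pm i\Phi_*}y(\pm is_*),\qquad\text{and Eq.~(\ref{bc}) reads}\quad B_-+e^{-2\eta}(\kappa_*/2)^{2is_*}B_+=0 .\label{B}
\end{equation}
The values $y(\pm is_*)$ follow from Eqs.~(\ref{diff}) and (\ref{fred}).

In all estimates we measure $x$ and $y$ on vertical lines in the supremum norm, with weights $e^{\im\nu\,\arg z_1}$ and $e^{\im\nu\,\arg z_2}$. With these weights the kernels $C(\nu-\nu')$ are bounded, and $g(\nu)$ contributes a factor of order $|\varepsilon|^{-\re\nu}$. The full kernels are then bounded by a constant times $e^{-\pi|\im\nu'|/4}$. Equations~(\ref{fred}) and (\ref{B}) thus form a homogeneous Fredholm system for $(x_0,x,y)$. By Hadamard's inequality the series for its determinant converges absolutely and is analytic for $|\arg\xi|<\pi$. By the Fredholm alternative, the determinant vanishes exactly at the resonances.

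\subsection*{Expansion for small $\xi$}

Equation~(\ref{diff}) continues $y$ to $\re\nu>-1$. The only poles encountered are at $\nu_\sigma$, with residues
\begin{equation}
a_\sigma=-r_\sigma g(\nu_\sigma)x(\nu_\sigma).\label{a}
\end{equation}
Put $\bar y(\nu)=\sum_\sigma a_\sigma C(\nu-\nu_\sigma)$. For any $0<c<1$, Eq.~(\ref{cauchy}) gives
\begin{align}
x(\nu)-x_0C(\nu)&=\varepsilon\int_{c-1}d\nu'\,C(\nu-\nu')\frac{w(\nu'+1)y(\nu'+1)}{g(\nu')},&&c-1<\re\nu<c,\label{xs}\\
y(\nu)-\bar y(\nu)&=-\int_{-c}d\nu'\,C(\nu-\nu')\,w(\nu')g(\nu')x(\nu'),&&-c<\re\nu<1-c.\label{ys}
\end{align}
Both integral operators have norm $O(|\varepsilon|^c)$. For $c=1/3$ the system (\ref{a})--(\ref{ys}) closes and is a contraction at small $\varepsilon$. Its solution is then unique for given $x_0$, and we set $x_0=1$. Using Eqs.~(\ref{xs}) and (\ref{ys}) with small $c$ shows that $x=O(1)$ for $-1<\re\nu<0$ and $y=O(1)$ for $0<\re\nu<1$. It follows that, for every $c$, the left sides of Eqs.~(\ref{xs}) and (\ref{ys}) are $O(|\varepsilon|^c)$ in their strips. In particular,
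\begin{equation*}
a_\sigma=a_\sigma^0+O(|\varepsilon|^{1-\delta}),\qquad a^0_\sigma=-r_\sigma g(\nu_\sigma)C(\nu_\sigma)=-\frac{\pi\rho}{\sinh\pi s_0}\,g(\nu_\sigma).
\end{equation*}

We now compute the next order. The sign $\simeq$ denotes equality up to $O(|\varepsilon|^{2-\delta})$, with $\delta>0$ arbitrarily small. The functions $g$, $b$, $w_\pm(\nu)=w(\nu\pm1)$ and their derivatives are taken at $\nu_\sigma$ when no argument is shown. We write $r=r_\sigma$ and $w(\nu)=r/(\nu-\nu_\sigma)+w_0+\dots$, where $w_0$ is real and independent of $\sigma$. On the line $\nu=\frac12+i\tau$ we have $w(\nu)w(\nu-1)=|w(\nu)|^2$, which is even in $\tau$. The integrals along this line are evaluated with
\begin{equation*}
C(\alpha)C(\alpha')=\pi C(\alpha+\alpha')(\cot\pi\alpha+\cot\pi\alpha'),\qquad
I(t)=\frac12\int_{-\infty}^\infty d\tau\,|w(\tfrac12+i\tau)|^2\tanh\pi(t-\tau).
\end{equation*}

In Eq.~(\ref{xs}) take $\nu=\nu_\sigma$ and $c=1-\delta$, and insert $y(\nu'+1)=-y(\nu')-wgx(\nu')$:
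\begin{equation*}
x(\nu_\sigma)-C(\nu_\sigma)=-\varepsilon\int_{-\delta}d\nu\,C(\nu_\sigma-\nu)w(\nu+1)w(\nu)x(\nu)-\varepsilon\int_{-\delta}d\nu\,C(\nu_\sigma-\nu)\frac{w(\nu+1)y(\nu)}{g(\nu)} .
\end{equation*}
In the first term we may replace $x$ by $C$ and move the contour to $\re\nu=-\frac12$. The result is $i\sigma\varepsilon I(s_0)C(\nu_\sigma)$. In the second term we move the contour to $\re\nu=1-\delta$, where it contributes $O(|\varepsilon|^{2-\delta})$. We cross a double pole at $\nu_\sigma$ and simple poles at $\nu_{-\sigma}$ and $0$, and in the residues we may replace $y$ by $\bar y$. The three residues are
\begin{equation*}
-a_\sigma\Big(\frac{w_+}{g}\Big)'-a_{-\sigma}C(2\nu_\sigma)\frac{w_+}{g},\qquad-r\,w_-C(\nu_\sigma)C(2\nu_\sigma),\qquad n_0\,C(\nu_\sigma),
\end{equation*}
where $n_0=O(1)$ does not depend on $\sigma$. Each enters with a factor $+\varepsilon$, so Eq.~(\ref{a}) gives
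\begin{equation}
a_\sigma\simeq a^0_\sigma\Big\{1+\varepsilon\Big[n_0+i\sigma I(s_0)+r\Big(w_+'-w_+\frac{g'}g-w_-C(2\nu_\sigma)\Big)\Big]\Big\}+\varepsilon\,r\,w_+C(2\nu_\sigma)\,a^0_{-\sigma}.\label{a1}
\end{equation}

In Eq.~(\ref{ys}) take $\nu=\nu_*=i\sigma_*s_*$ with $\sigma_*=\pm1$, and $c=1-\delta$. Shift the integration variable by one and use the first of Eqs.~(\ref{diff}):
\begin{equation*}
y(\nu_*)-\bar y(\nu_*)=\varepsilon\int_\delta d\nu\,C(\nu_*-\nu)w(\nu-1)w(\nu)y(\nu)-\varepsilon\int_\delta d\nu\,C(\nu_*-\nu)w(\nu-1)\frac{L(\nu)}{A(\nu)}g(\nu)x(\nu).
\end{equation*}
In the first term we replace $y$ by $\bar y$ and move the contour to $\re\nu=\frac12$. In the second we move it to $\re\nu=-1+\delta$, where it contributes $O(|\varepsilon|^{2-\delta})$. The pole at $\nu_*$ is cancelled by $L(\nu_*)=0$, and the pole at $0$ by $g(0)=0$. There remain the double poles of
\begin{equation*}
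\frac LA=\frac wb-w^2=-\frac{r^2}{(\nu-\nu_\sigma)^2}+\frac{r(1/b-2w_0)}{\nu-\nu_\sigma}+\dots,
\end{equation*}
where we may replace $x$ by $C$. The two terms together give
\begin{multline}
y(\nu_*)-\bar y(\nu_*)\simeq\varepsilon\sum_\sigma a_\sigma^0C(\nu_*-\nu_\sigma)\Big\{i\sigma I(s_0)-i\sigma_*I(s_*)+\Big(\frac1b-2w_0\Big)w_--r\,w_-'\\
-r\,w_-\Big[\frac{g'}g-\pi\cot\pi\nu_\sigma+\pi\cot\pi(\nu_*-\nu_\sigma)\Big]\Big\}.\label{y1}
\end{multline}

We insert Eq.~(\ref{a1}) into $\bar y(\nu_*)$ and relabel $\sigma\to-\sigma$ in its last term. For this we use $w_+(\nu_{-\sigma})=w_-(\nu_\sigma)$ and
\begin{equation*}
\frac{C(2\nu_\sigma)C(\nu_*+\nu_\sigma)}{C(\nu_*-\nu_\sigma)}=\pi\cot2\pi\nu_\sigma-\pi\cot\pi(\nu_*+\nu_\sigma).
\end{equation*}
Adding Eq.~(\ref{y1}) then gives $y(\nu_*)\simeq\sum_\sigma a_\sigma^0C(\nu_*-\nu_\sigma)(1+\varepsilon n_0+\varepsilon\Lambda)$, with
\begin{multline*}
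\Lambda=2i\sigma I(s_0)-i\sigma_*I(s_*)-r(w_++w_-)\frac{g'}g+r(w_+'-w_-')+\Big(\frac1b-2w_0\Big)w_-\\
-\pi r\,w_-\big[\cot\pi(\nu_*-\nu_\sigma)+\cot\pi(\nu_*+\nu_\sigma)-2\cot2\pi\nu_\sigma\big].
\end{multline*}

\subsection*{Resonance condition}

Write $w(1+is_0)=\omega_R+i\omega_I$, so that $w_\pm=\omega_R\pm i\sigma\omega_I$ and $-r(w_++w_-)=i\sigma s_1$. Let $T=\coth\pi(s_*-s_0)+\coth\pi(s_*+s_0)$. Terms of $\Lambda$ that depend on neither $\sigma$ nor $\sigma_*$ only change the normalization. The others are
\begin{equation*}
i\sigma(\theta-s_1\ln\varepsilon)-i\sigma_*\theta_*+\frac\pi2\,\sigma\sigma_*s_1T,
\end{equation*}
where
\begin{align}
\theta&=2I(s_0)+s_1\Phi'(s_0)+2\rho\,\re w'(1+is_0)-\omega_I\Big[\frac1{b(is_0)}-2w_0+2\pi\rho\coth2\pi s_0\Big],\nonumber\\
\theta_*&=I(s_*)-\pi\rho\,\omega_IT.\label{thetas}
\end{align}
The logarithm replaces $s_0$ by $s=s_0+\varepsilon s_1$ in the power $\varepsilon^{-i\sigma s_0}$ contained in $a_\sigma^0$. Up to normalization, the term with $T$ makes the same replacement in $C(\nu_*-\nu_\sigma)$. Hence, with a nonzero factor $\mathcal N$ that is independent of $\sigma_*$,
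\begin{equation*}
y(i\sigma_*s_*)\simeq\mathcal N e^{-i\sigma_*\varepsilon\theta_*}\sum_\sigma\frac{\Xi^\sigma}{\sinh\pi(\sigma_*s_*-\sigma s)},\qquad\Xi=i\,\varepsilon^{-is}e^{i(\Phi+\varepsilon\theta)}.
\end{equation*}
With $z_2=\kappa e^{-i\pi}$, the boundary condition (\ref{B}) becomes
\begin{equation}
q+\Xi^{-2}+e^{-2\pi s_*}\zeta\,(1+q\,\Xi^{-2})\simeq0 .\label{last}
\end{equation}
Since $-\Xi^{-2}=e^{-2\pi s}\xi^{2is}e^{-2i(\Phi-\theta\xi)}$, solving for $\Xi^{-2}$ gives Eq.~(\ref{main}). The error is uniform in closed sectors and the leading-order roots are simple. By Rouch\'e's theorem, each sufficiently small root inside the sector therefore corresponds to exactly one resonance.

\subsection*{Branching ratio}

We work at leading order in $\xi$. For $|z_1|\ll p\ll\kappa$, the amplitude $u_1$ comes from the part $-C(\nu)$ of $x(\nu-1)$. The poles of $G_1$ turn it into the incoming and outgoing waves $(p/z_1)^{\pm is_0}$, with complex conjugate coefficients. The ratio of the outgoing to the incoming wave thus has modulus $|\xi^{2is_0}|=|\R|$. This identifies $1-|\R|^2$ as the fraction of the incoming flux that is lost.

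For unit incoming flux, Eq.~(\ref{last}) gives $B_+\propto1+q\,\Xi^{-2}=(1-q^2)/(1+Q'\zeta)$. The flux into deep dimers is therefore $d(1-|\zeta|^2)/|1+Q'\zeta|^2$. The $BB+X$ amplitude is linear in the two waves, so it has the form $(d_0+d_1\zeta)/(1+Q'\zeta)$. The constants $d,d_0,d_1$ do not depend on $\zeta$. Using $Q'=P+Q-1$, flux conservation reads
\begin{equation*}
|d_0+d_1\zeta|^2+d(1-|\zeta|^2)=|1+Q'\zeta|^2-|Q+P\zeta|^2=(1-Q)\big[(1-P)|1-\zeta|^2+(P+Q)(1-|\zeta|^2)\big].
\end{equation*}
Setting $\zeta=1$ gives $d_1=-d_0$. Setting $\zeta=-1$ and $\zeta=0$ then identifies the two terms separately. Their ratio is Eq.~(\ref{branch}).

\subsection*{Sign of $s_1$}

Since $\rho>0$, we must show $\re w(1+is_0)<0$. Direct substitution gives
\begin{equation*}
w(1+is_0)=\sqrt2\;\frac{\cosh\gamma s_0/\cos\gamma+i\sinh\gamma s_0/\sin\gamma}{D_R-iD_I},
\end{equation*}
where
\begin{equation*}
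D_R=s_0\sinh\frac{\pi s_0}2-\frac{\cosh\phi s_0}{\cos\phi},\qquad D_I=\sinh\frac{\pi s_0}2+\frac{\sinh\phi s_0}{\sin\phi}>0 .
\end{equation*}
The claim is therefore $D_R\tan\gamma<D_I\tanh\gamma s_0$. The equation $A(is_0)=0$ reads $s_0\cosh(\pi s_0/2)=\sinh\phi s_0/(\sin\phi\cos\phi)$, and so
\begin{equation*}
D_R<\frac{\sinh\phi s_0-\sin\phi\cosh\phi s_0}{\sin\phi\cos\phi}.
\end{equation*}
If $\tanh\phi s_0\le\sin\phi$, then $D_R<0$ and the claim holds.

Otherwise $s_0>1$, because $\sin\phi>\tanh\phi$. This means $2\sinh\phi/\sin2\phi>\cosh(\pi/2)$. The left side increases with $\phi$ and is below $1.74$ at $\phi=\pi/4$, while the right side exceeds $2.5$. Hence $\gamma<\pi/8$, and in this range $\tan^2\gamma<\tanh\gamma<\tanh\gamma s_0$. Finally, $(1-\sin\phi)/\cos\phi=\tan\gamma$, so the bound on $D_R$ gives $D_R<D_I\tan\gamma$. The last two inequalities prove the claim.

\end{document}
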